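# Operads from poset cohomology by cutting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix-Oger and Dupont proved that the cohomology of an operadic poset species is a graded operad, and that two variants of this cohomology are a left and a right module over it. We give a short proof that treats the three structures at once. A point of an order complex is a monotone step function on an interval, and operadic composition is induced by cutting this function at a fixed time. Associativity says that two cuts can be made in either order.

## 1. Introduction

**Previous work.** Joyal [Jo] identified the cohomology of the partition posets with the components of the Lie operad. Fresse [Fr] explained this by Koszul duality, and Vallette [Va] extended it to decorated partitions. Ching [Ch], and independently Salvatore, constructed a cooperad structure on the bar construction of a reduced topological operad, which includes the partition complexes.

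Delcroix-Oger and Dupont introduced *operadic poset species*, which need not come from a bar construction. They proved that concatenation of chains defines an operad and two modules on their cohomology [DD, Theorems 2.8, 2.12, 2.13 and §2.6]. Laubie [La] has since identified one such operad with the brace operad. The proof in [DD] is the only one I know in this generality.

The difficulty is that the compositions do not form an operad on cochains [DD, Remark 2.9]. The proof in [DD] first establishes that concatenation is compatible with itself, with pullbacks, and with Künneth maps (Propositions 1.5–1.7). The last compatibility holds only in cohomology. It then introduces an auxiliary double composition, and reduces each side of the associativity law to it by a diagram chase that reindexes sums over fibres (§2.8). The two module theorems are left as adaptations.

**What is new.** We realize composition by a single continuous map, for which associativity is an equality of points (Lemma 2). The three factors of this equality are the three associativity axioms of the definition. This removes the three compatibility propositions, the auxiliary composition, the sums over fibres, and the separate treatment of modules. What remains is to check that the map is continuous and induces concatenation (Lemmas 1 and 3).

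We use only textbook facts about cellular cohomology and the cross product, and no result of [DD] or [Ch]. The step-function model of geometric realization is taken from Drinfeld [Dr], who also credits Besser and Grayson. Cutting a path is the familiar geometric form of the deconcatenation coproduct on a bar construction.

The unit laws need a normalization, (N) below, which is tacit in [DD] and holds in the examples constructed there. Section 5 shows that they can fail without it. Everything else is proved from the axioms exactly as printed.

## 2. Statement

Fix a commutative ring $\mathbb K$. Posets are finite, and the sets $S$ are finite and nonempty. Tensor products follow the Koszul sign rule.

### Poset cohomology

Let $i,j\in\{0,1\}$. A chain $x_0<\dots<x_n$ in a poset $Q$ is *$ij$-admissible* if $x_0$ is minimal when $i=1$, and $x_n$ is maximal when $j=1$. The inadmissible chains form a subcomplex of the order complex. Let $c_{ij}(Q)$ be the relative cochain complex and $h_{ij}(Q)$ its cohomology. Thus a cochain is a $\mathbb K$-valued function on admissible chains. We extend it by zero to all weakly increasing sequences. In the notation of [DD],
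$$h_{11}=h^\bullet,\qquad h_{10}=\check h^\bullet,\qquad h_{01}=\hat h^\bullet,\qquad h_{00}=H^\bullet .$$
The Künneth map $h_{ij}(Q)\otimes h_{ij}(Q')\to h_{ij}(Q\times Q')$ is the cross product $g\times g'=\mathrm{pr}_1^*g\smile\mathrm{pr}_2^*g'$.

### Operadic poset species

Let $\Pi(S)$ be the poset of partitions of $S$, where $\pi\le\sigma$ means that $\sigma$ refines $\pi$. In that case, for $T\in\pi$, let $\sigma_T\in\Pi(T)$ be the set of blocks of $\sigma$ contained in $T$, and put $\pi/\sigma=\{\sigma_T:T\in\pi\}\in\Pi(\sigma)$. We identify the set $\pi/\sigma$ with $\pi$, and the set of singletons $\hat1$ with $S$.

An *operadic poset species* [DD, Definition 2.3] is a functor $P$ from finite sets and bijections to posets, with order-preserving maps
$$a:P(S)\to\Pi(S),\qquad \varphi_x:P(S)_{\le x}\to P(ax),\qquad \psi_x^T:P(S)_{\ge x}\to P(T)$$
for $x\in P(S)$ and $T\in ax$. These maps are natural under bijections and satisfy the following axioms.

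**(A0)** An element $x$ is minimal if and only if $ax=\hat0$, and maximal if and only if $ax=\hat1$. If $|S|=1$, then $P(S)$ is a point.

**(A1)** $a\varphi_xy=ay/ax$ for $y\le x$, and $a\psi_x^Ty=(ay)_T$ for $y\ge x$.

**(A2)** Let $x\le y$, $T\in ax$ and $U\in(ay)_T$. Put $\bar x=\varphi_yx$ and $y_T=\psi_x^Ty$. Then
$$\varphi_{\bar x}\varphi_y=\varphi_x,\qquad \psi^T_{\bar x}\varphi_y=\varphi_{y_T}\psi_x^T,\qquad \psi_y^U=\psi^U_{y_T}\psi^T_x$$
on $P(S)_{\le x}$, on $[x,y]$, and on $P(S)_{\ge y}$, respectively.

A morphism is a natural transformation commuting with $a$, $\varphi$ and $\psi$. The normalization needed for units is:

**(N)** If $x$ is maximal, $\varphi_x$ is the inclusion into $P(S)$. If $x$ is minimal, so is $\psi_x^S$.

Write $P^\pi=\prod_{T\in\pi}P(T)$ and $\psi_x=(\psi_x^T)_T$. Axioms (A0) and (A1) immediately give:

**(E)** The element $\varphi_xy$ is minimal exactly when $y$ is, and maximal exactly when $ay=ax$. The element $\psi_xy$ is maximal exactly when $y$ is, and minimal exactly when $ay=ax$.

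### The compositions

Fix $\pi\in\Pi(S)$. For $f\in c^p_{i1}(P(\pi))$ and $g\in c^q_{1j}(P^\pi)$, define
$$(f\cdot g)(x_0,\dots,x_{p+q})=f(\varphi_xx_0,\dots,\varphi_xx_p)\;g(\psi_xx_p,\dots,\psi_xx_{p+q})\tag{1}$$
if $x=x_p$ satisfies $ax=\pi$, and let the value be $0$ otherwise. By (E), $f\cdot g$ lies in $c^{p+q}_{ij}(P(S))$. This is the cochain written $\sum_{ax=\pi}\mu_x(\varphi_x^*f\otimes\psi_x^*g)$ in [DD].

**Theorem.** *Let $P$ be an operadic poset species and let $i,j\in\{0,1\}$.*

**(a)** *Formula (1) passes to cohomology. The resulting maps*
$$\rho_\pi:h_{i1}(P(\pi))\otimes\bigotimes_{T\in\pi}h_{1j}(P(T))\to h_{ij}(P(S)),\qquad f\otimes\bigotimes_Tg_T\mapsto f\cdot(\times_T\,g_T),$$
*are equivariant under bijections of $S$ and contravariantly natural in $P$.*

**(b)** *For $\pi\le\sigma$ in $\Pi(S)$,*
$$\rho_\sigma\circ(\rho_{\pi/\sigma}\otimes\mathrm{id})=\rho_\pi\circ\Big(\mathrm{id}\otimes\bigotimes_{T\in\pi}\rho_{\sigma_T}\Big)$$
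*on $h_{i1}(P(\pi))\otimes\bigotimes_{T\in\pi}h_{11}(P(\sigma_T))\otimes\bigotimes_{U\in\sigma}h_{1j}(P(U))$, with the factors regrouped on the right-hand side.*

**(c)** *If (N) holds, the class $1\in h_{11}(\mathrm{point})=\mathbb K$ satisfies*
$$\rho_{\hat0}(1\otimes g)=g,\qquad \rho_{\hat1}(f\otimes1\otimes\dots\otimes1)=f.$$

For $ij=11$, these are the axioms of a graded operad for $h^\bullet(P)$. For $ij=10$, they say that $\check h^\bullet(P)$ is a left module over it. For $ij=01$, they say that $\hat h^\bullet(P)$ is a right module. This is the main theorem of [DD], with the same structure maps and with functoriality. The case $ij=00$ gives in addition a pairing $\hat h^\bullet(P)\circ\check h^\bullet(P)\to H^\bullet(P)$ that is balanced over $h^\bullet(P)$.

## 3. Standard topology

**Paths** [Dr, §1]. Let $I=[r,s]$ with $r<s$. A *path* in a poset $Q$ is an order-preserving map $\gamma:I\to Q$. Let $|Q|_I$ be the set of paths modulo equality outside a finite set. The distance between two paths is the length of the set on which they differ. Composing with an order-preserving map does not increase distances, so it is continuous.

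The space $|Q|_I$ is the geometric realization of the order complex: the barycentric coordinate of $x$ is the fraction of time spent at $x$. In particular it is compact. The open cell of $x_0<\dots<x_n$ consists of the paths taking these successive values. Its coordinates are the jump times
$$r=t_0<t_1<\dots<t_n<t_{n+1}=s,$$
and its simplicial orientation is that of $(-t_1,\dots,-t_n)$.

Let $X_I^{ij}(Q)$ be obtained by collapsing the inadmissible cells to a base point $*$, which is adjoined if there are none. Its reduced cellular cochain complex is $c_{ij}(Q)$, whatever $I$ is.

A path in a product is a pair of paths, and it is admissible exactly when both components are. Hence
$$X_I^{ij}(Q\times Q')=X_I^{ij}(Q)\wedge X_I^{ij}(Q').\tag{2}$$

**Cohomology** [Ha, §§2.2, 3.2, 3.B]. We use two facts about finite pointed CW complexes, valid over any $\mathbb K$.

- The cross product $\widetilde H^\bullet(X)\otimes\widetilde H^\bullet(Y)\to\widetilde H^\bullet(X\wedge Y)$ is natural, associative and graded commutative. On cellular cochains it is given by $(f\times g)(e\times e')=f(e)g(e')$.
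- A cellular map acts on cellular cochains through the degrees with which it maps each $n$-cell to each $n$-cell. Each degree can be computed by counting, with local degrees, the preimages of an interior point that has finitely many.

The identification (2) is given by the two projections, so it takes the topological cross product to the Künneth map of §2.

## 4. Proof of the theorem

Let $I=[r,t]$ and $J=[t,s]$, with $r<t<s$. For $\pi\in\Pi(S)$, define the *cut*
$$\delta_\pi:X^{ij}_{I\cup J}(P(S))\longrightarrow X^{i1}_I(P(\pi))\wedge\bigwedge_{T\in\pi}X^{1j}_J(P(T))$$
by putting $x=\gamma(t)$ and
$$\delta_\pi(\gamma)=\begin{cases}\varphi_x\gamma|_I\ \wedge\ \bigwedge_{T\in\pi}\psi_x^T\gamma|_J&\text{if }ax=\pi,\\[2pt] *&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 1.** *The cut is a well-defined continuous pointed map.*

*Proof.* Changing $\gamma$ at finitely many times may change $x$. It does not change the one-sided limits $u=\gamma(t^-)$ and $v=\gamma(t^+)$, which satisfy $u\le x\le v$. By (E), the value (3) is $*$ unless $au=av=\pi$.

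Suppose that $au=av=\pi$, so that $ax=\pi$. The elements $\varphi_xu\le\varphi_xx$ are both maximal by (E), hence equal. The first identity of (A2), for $u\le x$ and for $x\le x$, gives
$$\varphi_u=\varphi_{\varphi_xu}\,\varphi_x=\varphi_{\varphi_xx}\,\varphi_x=\varphi_x\quad\text{on }P(S)_{\le u}.$$
Dually, $\psi_xx=\psi_xv$, and the third identity, for $x\le v$ and for $x\le x$, gives $\psi_v=\psi_x$ on $P(S)_{\ge v}$. So (3) depends only on the class of $\gamma$ in $|P(S)|_{I\cup J}$.

For each $x\in P(S)$, the classes having a representative with $\gamma(t)=x$ form the compact subspace $|P(S)_{\le x}|_I\times|P(S)_{\ge x}|_J$. On this subspace, (3) is either constant or induced by $\varphi_x\times\psi_x$. These subspaces form a finite closed cover, so (3) is continuous. By (E) it sends inadmissible paths to $*$, so it descends to the quotient. ∎

**Lemma 2.** *Let $I,J,L$ be consecutive intervals, meeting at times $t<t'$, and let $\pi\le\sigma$. Up to the order of the smash factors,*
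$$(\delta_{\pi/\sigma}\wedge\mathrm{id})\circ\delta_\sigma=\Big(\mathrm{id}\wedge\bigwedge_{T\in\pi}\delta_{\sigma_T}\Big)\circ\delta_\pi .$$
*Here the left side cuts at $t'$ and then at $t$, and the right side cuts at $t$ and then at $t'$.*

*Proof.* Put $x=\gamma(t)$ and $y=\gamma(t')$. By (A1), both sides send $\gamma$ to $*$ unless $ax=\pi$ and $ay=\sigma$. In that case their values are, respectively,
$$\varphi_{\bar x}\varphi_y\gamma|_I\ \wedge\ \bigwedge_{T\in\pi}\psi^T_{\bar x}\varphi_y\gamma|_J\ \wedge\ \bigwedge_{T\in\pi}\bigwedge_{U\in\sigma_T}\psi_y^U\gamma|_L$$
and
$$\varphi_x\gamma|_I\ \wedge\ \bigwedge_{T\in\pi}\varphi_{y_T}\psi_x^T\gamma|_J\ \wedge\ \bigwedge_{T\in\pi}\bigwedge_{U\in\sigma_T}\psi^U_{y_T}\psi_x^T\gamma|_L .$$
They agree factor by factor, by (A2). ∎

**Lemma 3.** *Formula (1) passes to cohomology, and for every choice of $I$ and $J$,*
$$\rho_\pi\Big(f\otimes\bigotimes_Tg_T\Big)=\delta_\pi^*\big(f\times(\times_T\,g_T)\big).$$

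*Proof.* Use (2) to write the target of $\delta_\pi$ as $X_I^{i1}(P(\pi))\wedge X_J^{1j}(P^\pi)$, with the product cell structure of these two factors. Cutting creates no new jumps, so $\delta_\pi$ is cellular. It suffices to show that $\delta_\pi^*(f\times g)=f\cdot g$ for cochains $f,g$ as in (1).

Consider the open cell of $x_0<\dots<x_{p+q}$. A path in it can be sent into the product of an open $p$-cell and an open $q$-cell only if it has $p$ jumps before $t$ and $q$ jumps after. Such paths form the region $t_p<t<t_{p+1}$, on which $\gamma(t)=x_p$.

Suppose that $ax_p=\pi$ and that both sequences on the right of (1) are admissible strict chains. Then $\delta_\pi$ maps this region onto the product of their cells by
$$(t_1,\dots,t_{p+q})\mapsto\big((t_1,\dots,t_p),(t_{p+1},\dots,t_{p+q})\big).$$
This is an orientation-preserving homeomorphism, so $\delta_\pi^*(f\times g)$ takes the value (1) on our cell. In every other case, no point of the region is sent into such a product of cells, and both cochains vanish on our cell. ∎

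*Proof of the theorem.*

**(a)** The maps $\rho_\pi$ exist by Lemma 3. A bijection of finite sets, or a morphism of operadic poset species, acts on paths by composition. By (A0) it induces pointed maps of the spaces $X_I^{ij}$. It commutes with $a$, $\varphi$ and $\psi$, and hence with the cuts (3), a bijection also relabelling the smash factors. The claim follows from Lemma 3 and the naturality and graded commutativity of the cross product.

**(b)** By Lemma 3 and the naturality and associativity of the cross product, each side of (b) takes the cross product of all its inputs and pulls it back along the corresponding side of Lemma 2. These two maps agree after reordering the smash factors. By graded commutativity, that reordering contributes exactly the Koszul sign of regrouping the tensor factors.

**(c)** For $\pi=\hat0$, formula (1) gives
$$(1\cdot g)(x_0,\dots,x_q)=g(\psi_{x_0}x_0,\dots,\psi_{x_0}x_q)$$
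if $x_0$ is minimal, and $0$ otherwise. For $\pi=\hat1$, it gives
$$(f\cdot1)(x_0,\dots,x_p)=f(\varphi_{x_p}x_0,\dots,\varphi_{x_p}x_p)$$
if $x_p$ is maximal, and $0$ otherwise. Under (N), these cochains are $g$ and $f$. ∎

## 5. Remarks on the formulation in [DD]

These remarks are not used in the proof. They explain why §2 is the full statement of the theorem.

**The unit laws need a normalization.** Suppose that $a:P\to\Pi$ satisfies (A0) and has a natural order-preserving section $\iota$. Define
$$\varphi_xy=\iota(ay/ax),\qquad \psi_x^Ty=\iota((ay)_T).$$
Then (A1) holds. So does (A2), because the two sides of each identity lie in the image of $\iota$ and have the same underlying partition.

Now let $P(S)$ be two disjoint copies of $\Pi(S)$ for $|S|\ge2$, and a point for $|S|=1$. Let $\iota$ be the inclusion of the first copy. All the printed axioms of [DD] hold. For $|S|=2$ and $\mathbb K\ne0$, the second copy carries a nonzero class $g\in h^1(P(S))$. Every $\psi_x^S$ lands in the first copy, so $\rho_{\hat0}(e\otimes g)=0$ for every $e$ of arity one. Thus these compositions have no unit, and a condition such as (N) cannot be omitted.

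**The map $a$ need not be strictly increasing.** The construction in [DD] uses pullbacks $\varphi_x^*$ on $c_{11}$, justified by the assertion that $\varphi_xy$ is maximal only for $y=x$ [DD, Remark 2.5]. By (E), this says that $a$ is strictly increasing. The printed axioms do not imply it: in the construction above, one may instead obtain $P(S)$ by replacing each $\pi\ne\hat0,\hat1$ with a two-element chain. Our proof does not use these pullbacks, and covers this case too.

**The Künneth map.** On a chain $(y_k,y'_k)_{0\le k\le m+n}$, the Alexander–Whitney formula for $g\times g'$ is
$$g(y_0,\dots,y_m)\,g'(y'_m,\dots,y'_{m+n}).$$
For cochains in $c_{11}$, it vanishes unless $y_m$ is maximal and $y'_m$ is minimal. It therefore reduces to the one-term formula of [DD, §1.3], which is the only Künneth map needed for the operad and the right module.

For the left module, the full cross product is required, because the one-term formula is not a cochain map on $c_{10}$. Indeed, for $Q=Q'=\{0<1\}$, it sends $[0]\otimes[0]$ to $[(0,0)]$. The coboundary of the latter contains the diagonal edge, while the image of $d([0]\otimes[0])$ does not.

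## References

[Ch] M. Ching, *Bar constructions for topological operads and the Goodwillie derivatives of the identity*, Geom. Topol. **9** (2005), 833–934.

[DD] B. Delcroix-Oger and C. Dupont, *Lie-operads and operadic modules from poset cohomology*, arXiv:2505.06094.

[Dr] V. Drinfeld, *On the notion of geometric realization*, Mosc. Math. J. **4** (2004), 619–626; arXiv:math/0304064.

[Fr] B. Fresse, *Koszul duality of operads and homology of partition posets*, Contemp. Math. **346** (2004), 115–215.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[Jo] A. Joyal, *Foncteurs analytiques et espèces de structures*, in *Combinatoire énumérative*, Springer, 1986, 126–159.

[La] P. Laubie, *Braces on the cohomology of noncrossing 2-partitions*, arXiv:2608.24820.

[Va] B. Vallette, *Homology of generalized partition posets*, J. Pure Appl. Algebra **208** (2007), 699–725.
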